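\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\SU}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dG}{d_{\mathbb{G}}}

\title{A Short Proof of Locally Linear Convergence\\ for Streaming PCA From Incomplete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SNIPE algorithm of Eftekhari, Ongie, Balzano, and Wakin estimates a subspace from a stream of partially observed vectors. Their main theorem says that, near the true subspace, the error decays linearly with high probability.

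We give a short proof in which a single power of the error is shown to be a supermartingale. The resulting bound holds at all iterations at once, applies in a larger neighborhood, and does not depend on the coherence of the residuals. It contains every case covered by the original argument. The original statement omits a horizon-dependent factor that its proof needs in the sampling condition. Without that factor, we obtain the stated failure probability for horizons up to $n^{5\log b}$, where $n$ is the ambient dimension and $b$ the block size, and a weaker one beyond.
\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis (PCA) must often be carried out on data that arrive too quickly to be stored and with most entries missing. A natural remedy is to fill in each new batch using the current subspace estimate, and then take the principal components of the filled-in batch as the next estimate. This is the SNIPE algorithm of Eftekhari, Ongie, Balzano, and Wakin \cite{snipe}.

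The model is as follows. An unknown subspace $\SU\subseteq\R^n$ has an orthonormal basis $S\in\R^{n\times r}$. The hidden data are the blocks $SQ_1,\dots,SQ_K$, where the coefficient matrices $Q_k\in\R^{r\times b}$ are independent and $b\ge r$. Every entry of every block is revealed with probability $p$, independently of everything else. The goal is to recover $\SU$ while reading one block at a time.

The main result of \cite{snipe}, Theorem 4 there, is that SNIPE converges linearly near $\SU$ with high probability.\footnote{Numbering refers to the arXiv version of \cite{snipe}.} The obstacle is that an iteration reduces the error only on average, and only while the estimate stays close to $\SU$. The original proof therefore cuts time into intervals, finds a contracting iteration in each, and bounds the growth in all the others.

We show instead that the $2m$th power of the error contracts in expectation, where $m\ge1$ is a confidence parameter. Markov's inequality at a stopping time then keeps the iterates near $\SU$ and gives the rate in one stroke. The only concentration result needed is the matrix Chernoff bound, applied once, to the fixed matrix $S$.

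Section \ref{sec:alg} recalls the algorithm and Section \ref{sec:interp} rewrites its update as a projection. Section \ref{sec:perf} states the results and compares them with \cite{snipe}, and Section \ref{sec:related} credits earlier work. The proofs are in Section \ref{sec:theory} and Appendix \ref{app:proof}, with standard tools listed in Appendix \ref{app:toolbox}.

\section{SNIPE}\label{sec:alg}

For $\omega\subseteq[1:n]:=\{1,\dots,n\}$, let $P_\omega$ be the projection onto the coordinates in $\omega$. Iteration $k$ starts from an $r$-dimensional estimate $\h\SU_{k-1}$ with orthonormal basis $\h S_{k-1}$. Let $s_1,\dots,s_b$ be the columns of $SQ_k$. Column $j$ is revealed on a set $\omega_j$, so the algorithm sees $y_j=P_{\omega_j}s_j$. It builds the matrix $R_k\in\R^{n\times b}$ with columns
\begin{equation}\label{eq:R}
R_k[:,j]=y_j+P_{\omega_j^C}\h S_{k-1}w_j,\qquad w_j=(P_{\omega_j}\h S_{k-1})^\dagger y_j,
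\end{equation}
where $\dagger$ is the pseudo-inverse. Given thresholds $\sigma_{\min},\tau>0$, the iteration is \emph{accepted} if
\[
\sigma_r(R_k)\ge\sigma_{\min}\quad\text{and}\quad\sigma_r(R_k)>(1+\tau)\sigma_{r+1}(R_k),
\]
where $\sigma_1\ge\sigma_2\ge\cdots$ are singular values. We call this event $\A_k$. On $\A_k$, the leading $r$ left singular vectors of $R_k$ span the new estimate $\h\SU_k$. Otherwise $\h\SU_k=\h\SU_{k-1}$. The initialization plays no role below.

\begin{rem}\textbf{[Regularization]}
In \cite{snipe}, the least-squares problem defining $w_j$ may carry a ridge parameter $\lambda$. Theorem 4 there nominally inherits $\lambda>0$ from an earlier theorem, but its proof (Appendix G) concerns \eqref{eq:R}, that is, $\lambda=0$. This reading is forced. For $\lambda>0$ the filled-in entries are shrunk, so $\SU$ is in general not a fixed point and no bound proportional to the initial error can hold.\hfill\qedsymbol
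\end{rem}

\section{Interpretation of SNIPE}\label{sec:interp}

Fix an iteration and abbreviate $U=\h S_{k-1}$, $Q=Q_k$, and $R=R_k$. Set
\[
P=UU^*,\qquad X=(I-P)S,\qquad V=XQ.
\]
Thus $V$, with columns $v_j=(I-P)s_j$, is the part of the hidden block that the current estimate misses. The matrix
\begin{equation}\label{eq:Pi}
\Pi_j=P_{\omega_j}-(P_{\omega_j}U)(P_{\omega_j}U)^\dagger
\end{equation}
is the orthogonal projection onto the vectors that are supported on $\omega_j$ and orthogonal to $\h\SU_{k-1}$. Since $\Pi_jP=0$, equation \eqref{eq:R} reads
\[
R[:,j]=Uw_j+\Pi_js_j=Uw_j+\Pi_jv_j .
\]
Let $E$ be the matrix with columns $\Pi_jv_j$. Whatever the sets $\omega_j$ are, we have
\begin{equation}\label{eq:ids}
(I-P)R=E,\qquad\langle V,E\rangle=\|E\|_F^2,\qquad\|V-E\|_F^2+\|E\|_F^2=\|V\|_F^2 .
\end{equation}
So the iteration detects a fraction
\[
\gamma:=\|E\|_F^2/\|V\|_F^2\in[0,1]
\]
of the missed energy, with the convention $\gamma=1$ if $V=0$. We will see that the squared error drops by a fraction proportional to $\gamma$, up to a small loss, and that $\E\gamma\ge p/2$.

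\section{Performance of SNIPE}\label{sec:perf}

As in \cite{snipe}, the error and the coherence are
\[
\dG(\SU,\h\SU_k)=\frac{\|P_{\SU^\perp}\h S_k\|_F}{\sqrt r},\qquad\eta(\SU)=\frac nr\max_i\|S[i,:]\|_2^2,
\]
where $P_{\SU^\perp}=I-SS^*$. We write $\mu:=\eta(\SU)r/n$ for the largest squared row norm of $S$, so that $\mu\ge r/n$. Logarithms are natural, and the probabilities in this section are conditional on the first $K_0$ blocks.

\begin{thm}\label{thm:main}\textbf{\emph{[Locally linear convergence]}}
Fix $m\ge1$ and $K_0\in[1:K]$. Suppose that
\begin{equation}\label{eq:p}
p\ge100\,\mu\,(m+\log(nb))
\end{equation}
and
\begin{equation}\label{eq:basin}
\dG(\SU,\h\SU_{K_0})\le\frac{p}{400\sqrt{mr}} .
\end{equation}
Set $\xi=\frac1{200}\sqrt{p/m}$ and $\B_k=\A_k\cap\{\|Q_k\|\le(1+\xi)\sigma_{\min}\}$. Then, with probability at least $1-4^{-m}$,
\begin{equation}\label{eq:rate}
\prod_{l=K_0+1}^k1_{\B_l}\cdot\dG(\SU,\h\SU_k)\le2\exp\left(-\frac{(k-K_0)p}{32m}\right)\dG(\SU,\h\SU_{K_0})\qquad\text{for all }k\in[K_0:K].
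\end{equation}
\end{thm}

\begin{rem}\textbf{[Discussion of Theorem \ref{thm:main}]}
Neither the hypotheses nor the failure probability depend on $K$, and $p$ is not bounded from above. Every bound in \cite[Theorem 4]{snipe} also involves a number $\wt\eta\ge1$, the largest value of $nb\|V\|_\infty^2/\|V\|_F^2$ along the run, where $\|V\|_\infty$ is the largest entry in magnitude. That number is left uncontrolled in \cite{snipe}, and Theorem \ref{thm:main} shows that it is not needed. As in \cite{snipe}, nothing is claimed after a rejection.\hfill\qedsymbol
\end{rem}

Choosing $m$ of order $\log b\log(K-K_0)$ gives the result in its original form.

\begin{cor}\label{cor:orig}\textbf{\emph{[The theorem of Eftekhari et al.]}}
Let $N=K-K_0$, $c=1/2000$, and $\wt\eta\ge1$, with $n,b,N\ge2$. Suppose that
\begin{equation}\label{eq:orig-hyp}
\frac1{\sqrt{nb}}\ge p\ge1000\,\mu\log^2b\log n,\qquad
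\dG(\SU,\h\SU_{K_0})\le\frac{c\,p^{7/2}nb}{\wt\eta\log b\log^2N}.
\end{equation}
Then
\begin{equation}\label{eq:orig-rate}
\prod_{k=K_0+1}^K1_{\A_k}\cdot\dG(\SU,\h\SU_K)\le2\left(1-\frac{c\,p^3nb}{\wt\eta\log b\log N}\right)^N\dG(\SU,\h\SU_{K_0})
\end{equation}
outside an event of probability at most
\begin{equation}\label{eq:orig-fail}
\max\left(b^{-\log N},\,e^{-p/(200\mu)}\right)+\sum_{k=K_0+1}^K\Pr\left[\|Q_k\|>\left(1+\frac{c\,p^3nb}{\wt\eta\log b}\right)\sigma_{\min}\right].
\end{equation}
The maximum equals $b^{-\log N}$ whenever
\begin{equation}\label{eq:horizon}
p\ge200\,\mu\log b\log N,
\end{equation}
and this follows from \eqref{eq:orig-hyp} if $N\le n^{5\log b}$.
\end{cor}

\begin{rem}\textbf{[Discussion of Corollary \ref{cor:orig}]}
Theorem 4 of \cite{snipe} has unspecified universal constants and is trivial if $n$, $b$, or $N$ equals one. It also assumes a lower bound on $N$ and a somewhat smaller initial error, neither of which we need. Our exceptional event does not depend on $\wt\eta$, so $\wt\eta$ may be the run-dependent quantity used there.

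One difference needs care. The statement in \cite{snipe} has $b^{-C\log N}$ in place of the maximum in \eqref{eq:orig-fail}, for every $N$. Its proof, however, rests on Lemma 8 there, whose lower bound on $p$ carries an extra factor $\alpha^2$, and Section 7.3.2 there takes $\alpha$ of order $\log b\log N$. This factor is missing from the printed hypothesis. Once it is restored, \eqref{eq:horizon} holds and Corollary \ref{cor:orig} gives the whole theorem, for every $N$. Under the hypothesis as printed, we prove the printed conclusion for $N\le n^{5\log b}$. For longer horizons we prove it only with $n^{-5\log^2b}$ in place of $b^{-\log N}$. We do not know whether the printed failure probability is valid in that last range, which the argument of \cite{snipe} does not reach either.\hfill\qedsymbol
\end{rem}

\section{Related Work}\label{sec:related}

The only earlier proof we know of is the one in \cite{snipe}. It uses two matrix Bernstein estimates that involve the current iterate, and Hoeffding's inequality to produce an occasional contraction, which is where $\wt\eta$ enters. It then tracks the coherence of the iterates and takes union bounds within and across time intervals. None of these steps appears here. We do reuse two elementary observations from its Lemmas 11 and 12: the new basis is $R$ times a matrix of norm $1/\sigma_r(R)$, and nearby subspaces have nearby row norms.

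SNIPE is a block relative of GROUSE \cite{grouse}. Balzano and Wright \cite{bw} proved a local decrease in expectation for GROUSE, assuming incoherent residuals. Their key estimate is that the squared error falls by about the normalized squared residual, and our inequality \eqref{eq:descent} is a block analogue of it. The splitting of the residual in \eqref{eq:split}, and the second moment that follows it, are due to Balzano, Recht, and Nowak \cite{brn}. We need only the expectation of the residual, and so can do without their incoherence assumption on it. The survey \cite{survey} covers other algorithms for this problem.

Stopping a supermartingale to keep a random iteration in its basin of attraction is a known device. We follow its use by Tan and Vershynin \cite{tv} for the Kaczmarz method in phase retrieval; see also Jeong and G\"unt\"urk \cite{jg}. What allows it to be applied to high powers of the error here is that \eqref{eq:descent} loses only $O(\xi^2)$, while even an arbitrarily ill-conditioned sample at most triples the error.

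\section{Theory}\label{sec:theory}

Throughout, $\|\cdot\|$ is the spectral norm and $\delta_k:=\sqrt r\,\dG(\SU,\h\SU_k)$. Everything follows from one estimate for a single iteration, proved in Appendix \ref{app:proof}.

\begin{lem}\label{lem:step}\textbf{\emph{[Contraction of moments]}}
Let $m,\xi,\B_k$ be as in Theorem \ref{thm:main} and assume \eqref{eq:p}. Fix $Q_k$ and an estimate $\h\SU_{k-1}$ with $\delta_{k-1}\le\xi\sqrt p$. Then, averaging over the revealed entries of block $k$,
\[
\E\left[1_{\B_k}\delta_k^{2m}\right]\le\left(1-\frac p{16}\right)\delta_{k-1}^{2m}.
\]
\end{lem}

\subsection{Locally Linear Convergence (Proof of Theorem \ref{thm:main})}

Let $J_k=\prod_{l=K_0+1}^k1_{\B_l}$. If $\delta_{K_0}=0$, then Lemma \ref{lem:step} gives $J_k\delta_k=0$ almost surely, by induction. Otherwise set
\[
D_k=J_k\,e^{(k-K_0)p/16}\left(\delta_k/\delta_{K_0}\right)^{2m},
\]
so that \eqref{eq:rate} says exactly that $D_k\le4^m$ for all $k$. Let $T$ be the first $k\in[K_0:K]$ with $D_k>4^m$, and let $T=K$ if there is none.

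Suppose that $k<T$. If $J_k=0$, then $D_{k+1}=0$. If $J_k=1$, then $\delta_k\le2\delta_{K_0}\le\xi\sqrt p$ by \eqref{eq:basin}, and Lemma \ref{lem:step} applies to iteration $k+1$. In both cases, the expectation of $D_{k+1}$ given the first $k$ blocks is at most $D_k$. Hence $D_{\min(k,T)}$ is a supermartingale and $\E D_T\le D_{K_0}=1$. The probability that \eqref{eq:rate} fails is $\Pr[D_T>4^m]\le4^{-m}$.\hfill\qedsymbol

\subsection{Choice of Parameters (Proof of Corollary \ref{cor:orig})}

Let $L=\log b\log N$ and $m=\min(3L,\,p/(200\mu))$. From \eqref{eq:orig-hyp} we have $p/\mu\ge400\log n$, so $m\ge1$. We also have $1/n\le p\le1/\sqrt{nb}$, so $b\le n$. Thus $100m$ and $100\log(nb)$ are each at most $p/(2\mu)$, which is \eqref{eq:p}.

Next, the upper bound on $p$ gives
\[
p^2nb/\wt\eta\le1,\qquad pr\le1,\qquad pm\le p^2n\le1 .
\]
Together with $\sqrt m\le m\le3L$, these imply
\[
\sqrt r\,\dG(\SU,\h\SU_{K_0})\le\frac{cp}{L\log2}\le\frac p{400\sqrt m},\qquad
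\frac{c\,p^3nb}{\wt\eta\log b}\le\frac p{200}\le\xi,\qquad
e^{-\frac p{32m}}\le1-\frac p{64m}\le1-\frac{c\,p^3nb}{\wt\eta L}.
\]
The first bound is \eqref{eq:basin}, so Theorem \ref{thm:main} applies. By the second, $1_{\A_k}=1_{\B_k}$ for all $k$, outside an event whose probability is at most the sum in \eqref{eq:orig-fail}. By the third, \eqref{eq:rate} then implies \eqref{eq:orig-rate}. Finally, $4^{-m}\le e^{-m}$, which is at most the maximum in \eqref{eq:orig-fail}.\hfill\qedsymbol

\begin{thebibliography}{9}

\bibitem{snipe} A.~Eftekhari, G.~Ongie, L.~Balzano, and M.~B. Wakin. Streaming principal component analysis from incomplete data. \emph{Journal of Machine Learning Research}, 20(86):1--62, 2019. arXiv:1612.00904.

\bibitem{grouse} L.~Balzano, R.~Nowak, and B.~Recht. Online identification and tracking of subspaces from highly incomplete information. In \emph{Allerton Conference on Communication, Control, and Computing}, 2010. arXiv:1006.4046.

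\bibitem{bw} L.~Balzano and S.~J. Wright. Local convergence of an algorithm for subspace identification from partial data. \emph{Foundations of Computational Mathematics}, 15(5):1279--1314, 2015. arXiv:1306.3391.

\bibitem{brn} L.~Balzano, B.~Recht, and R.~Nowak. High-dimensional matched subspace detection when data are missing. In \emph{IEEE International Symposium on Information Theory}, 2010. arXiv:1002.0852.

\bibitem{survey} L.~Balzano, Y.~Chi, and Y.~M. Lu. Streaming PCA and subspace tracking: The missing data case. \emph{Proceedings of the IEEE}, 106(8), 2018. arXiv:1806.04609.

\bibitem{tv} Y.~S. Tan and R.~Vershynin. Phase retrieval via randomized Kaczmarz: Theoretical guarantees. \emph{Information and Inference}, 8(1):97--123, 2019. arXiv:1706.09993.

\bibitem{jg} H.~Jeong and C.~S. G\"unt\"urk. Convergence of the randomized Kaczmarz method for phase retrieval. arXiv:1706.10291, 2017.

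\bibitem{tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012. arXiv:1004.4389.

\end{thebibliography}

\appendix

\section{Toolbox}\label{app:toolbox}

We use Weyl's inequality $|\sigma_i(A)-\sigma_i(B)|\le\|A-B\|$, the bound $\|AB\|_F\le\|A\|_F\|B\|$, and the following special case of \cite[Theorem 1.1]{tropp}.

\begin{lem}\label{lem:chernoff}\textbf{\emph{[Matrix Chernoff bound]}}
Let $Z$ be a finite sum of independent positive semidefinite $r\times r$ matrices, each of norm at most $\mu$, with $\E Z=pI$. Then $\Pr[\lambda_{\min}(Z)\le p/2]\le re^{-p/(8\mu)}$.
\end{lem}

\section{Proof of Lemma \ref{lem:step}}\label{app:proof}

We use the notation of Section \ref{sec:interp} and write $\delta=\delta_{k-1}$ and $\delta'=\delta_k$. Rescale so that $\sigma_{\min}=1$. We may assume that $\|Q\|\le1+\xi$, since otherwise $1_{\B_k}=0$. Both $\delta^2$ and $\|X\|_F^2$ equal $r-\|S^*U\|_F^2$, so
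\begin{equation}\label{eq:V}
\|X\|_F=\delta\le\xi\sqrt p\le\frac{\sqrt p}{200},\qquad\|V\|_F\le2\delta .
\end{equation}

\paragraph{Step 1: The samples are well conditioned.}
Let $\HH$ be the event that $S^*P_{\omega_j}S\succeq\frac p2I$ for all $j$. Each of these matrices is a sum of $n$ independent terms, one for each row of $S$. Lemma \ref{lem:chernoff}, \eqref{eq:p}, and $r/n\le\mu\le p$ give
\begin{equation}\label{eq:H}
\Pr[\HH^C]\le br\,e^{-p/(8\mu)}\le\frac rn\,e^{-12m}\le\frac{9^{-m}p}{100}.
\end{equation}
A unit vector $u\in\h\SU_{k-1}$ is within $\delta$ of $\SU$. On $\HH$ it therefore satisfies $\|P_{\omega_j}u\|_2\ge\sqrt{p/2}\,(1-\delta)-\delta\ge\sqrt p/2$. That is,
\begin{equation}\label{eq:cond}
U^*P_{\omega_j}U\succeq\frac p4I\qquad\text{on }\HH .
\end{equation}
The $j$th column $a$ of $R-SQ$ vanishes on $\omega_j$. By \eqref{eq:cond}, $\|Pa\|_2^2\le\|P_{\omega_j^C}U\|^2\|a\|_2^2\le(1-\frac p4)\|a\|_2^2$, and hence $\|a\|_2^2\le\frac4p\|(I-P)a\|_2^2$. Summing over columns and using \eqref{eq:ids} and \eqref{eq:V},
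\begin{equation}\label{eq:close}
\|R-SQ\|_F\le\frac2{\sqrt p}\|E-V\|_F\le\frac2{\sqrt p}\|V\|_F\le4\xi\qquad\text{on }\HH .
\end{equation}

\paragraph{Step 2: The detected fraction has mean at least $p/2$.}
We may assume that $V\ne0$. For each $j$,
\begin{equation}\label{eq:split}
\|\Pi_jv_j\|_2^2\ge\|P_{\omega_j}v_j\|_2^2-\frac4p\|U^*P_{\omega_j}v_j\|_2^2-1_{\HH^C}\|v_j\|_2^2 .
\end{equation}
On $\HH$ this follows from \eqref{eq:Pi} and \eqref{eq:cond}, and off $\HH$ the right side is at most zero. The vector $U^*P_{\omega_j}v_j$ is a sum of independent terms and has mean $pU^*v_j=0$, so
\[
\E\|U^*P_{\omega_j}v_j\|_2^2=p(1-p)\sum_i\|U[i,:]\|_2^2\,v_j[i]^2 .
\]
From $U=S(S^*U)+P_{\SU^\perp}U$ we get $\|U[i,:]\|_2\le\sqrt\mu+\delta\le\sqrt p/4$. Taking expectations in \eqref{eq:split} and summing over $j$ yields
\begin{equation}\label{eq:gamma}
\E\gamma\ge p-\frac p4-\Pr[\HH^C]\ge\frac p2 .
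\end{equation}

\paragraph{Step 3: The effect of an accepted iteration.}
This step is deterministic. Let $R=\sum_i\sigma_iu_iz_i^*$ be a singular value decomposition, where $\sigma_r\ge1$ by acceptance. The new basis is $U'=[u_1\,\cdots\,u_r]=RG$, where $G=[z_1/\sigma_1\,\cdots\,z_r/\sigma_r]$ has norm at most one. By \eqref{eq:ids}, $U'=PU'+EG$, and so
\begin{equation}\label{eq:two}
P_{\SU^\perp}U'=P_{\SU^\perp}PU'+P_{\SU^\perp}EG .
\end{equation}
The two terms have Frobenius norms at most $\delta$ and $\|E\|_F$. Since $\|E\|_F\le\|V\|_F\le2\delta$,
\begin{equation}\label{eq:crude}
\delta'\le3\delta\qquad\text{on }\B_k .
\end{equation}
Set $M=S^*PU'G^*$. Because $PE=0$, the inner product of the two terms in \eqref{eq:two} is
\[
\langle(I-SS^*)PU',EG\rangle=-\langle SM,E\rangle=-\langle XM,E\rangle=-\|E\|_F^2+\langle X(Q-M),E\rangle,
\]
where the last equality uses \eqref{eq:ids}. Expanding the square in \eqref{eq:two} gives
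\begin{equation}\label{eq:descent}
\delta'^2\le\delta^2-\|E\|_F^2+2\delta\|Q-M\|\,\|E\|_F\le\left(1+2\|Q-M\|^2\right)\delta^2-\frac12\|E\|_F^2 .
\end{equation}

Now suppose that $\HH$ also holds. By \eqref{eq:close} and Weyl's inequality,
\[
\sigma_1\le1+5\xi,\qquad\sigma_{r+1}\le4\xi,\qquad\sigma_r(Q)\ge1-4\xi .
\]
The singular values of $R-U'G^*$ are $\sigma_i-1/\sigma_i\le2(\sigma_i-1)$ for $i\le r$ and $\sigma_i$ for $i>r$. They are thus all at most $10\xi$. The identity
\[
Q-M=S^*V+S^*P(SQ-R)+S^*P(R-U'G^*)
\]
then gives $\|Q-M\|\le2\xi+4\xi+10\xi=16\xi$. Also $\|E\|_F^2=\gamma\|XQ\|_F^2\ge\gamma\,\sigma_r(Q)^2\delta^2\ge\gamma\delta^2/2$. Substituting both bounds into \eqref{eq:descent},
\begin{equation}\label{eq:fine}
\delta'^2\le\left(1+512\xi^2-\frac\gamma4\right)\delta^2\le e^{512\xi^2-\gamma/4}\,\delta^2\qquad\text{on }\B_k\cap\HH .
\end{equation}

\paragraph{Step 4: Averaging.}
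Raise \eqref{eq:fine} to the power $m$ and \eqref{eq:crude} to the power $2m$. We have $512m\xi^2\le p/75$, and $e^{-m\gamma/4}\le e^{-\gamma/4}\le1-\gamma/5$ because $\gamma\in[0,1]$. Therefore
\[
1_{\B_k}\delta'^{2m}\le\left(e^{p/75}\left(1-\frac\gamma5\right)+9^m1_{\HH^C}\right)\delta^{2m}.
\]
By \eqref{eq:gamma} and \eqref{eq:H}, the factor multiplying $\delta^{2m}$ has expectation at most
\[
e^{p/75}\left(1-\frac p{10}\right)+\frac p{100}\le1+\frac p{50}-\frac p{10}+\frac p{100}\le1-\frac p{16}.
\]
This proves Lemma \ref{lem:step}.\hfill\qedsymbol

\end{document}
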